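\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathptmx}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title{Laplacian Approach to the Minimal Model Theorem\\
for Loday Infinity Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the minimal model theorem
of Ammar and Poncin: up to isomorphism, a $\Z^n$-graded Loday infinity algebra
splits into a minimal and a contractible summand. We extend a homotopy of the
underlying complex to a coderivation and take its commutator with the
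codifferential. This ``Laplacian'' is again a coderivation, so its image is a
differential coideal, and the quotient by this coideal is the minimal model.
The splitting isomorphism is given by one closed formula. The proof needs no
step-by-step normalization of the structure maps, no perturbation lemma, and
no transfer theorem. It covers codifferentials of any odd weight and yields
the existence of quasi-inverses.
\end{abstract}

\section{Introduction}

The usual way to invert a quasi-isomorphism of homotopy algebras is to split
its source and its target into a minimal and a contractible summand. Such a
splitting, which refines Kadeishvili's theorem \cite{Ka}, was obtained in
\cite{K} and \cite{AMM} (resp.\ in \cite{LH} and \cite{Kaj}) for Lie (resp.\
associative) infinity algebras. Ammar and Poncin \cite{AP} established it for
Loday infinity algebras, under the name of minimal model theorem.\medskip

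The proofs known to us follow one of two methods:\medskip

- The inductive method normalizes the structure maps one arity at a time. At
each stage it uses the structure equations to solve a coboundary equation,
changes coordinates, and checks that the earlier stages are undisturbed. The
isomorphism is the composite of infinitely many such changes. This is the
method of \cite{AMM}, \cite{Kaj}, and \cite{AP}. The last paper writes out the
binary stage, by means of a bilinear map defined in five cases.

- The transfer method first constructs a structure on cohomology, together
with an infinity morphism that extends the projection onto cohomology. Loday
and Vallette \cite[Section 10.4]{LV} deduce the splitting from these data in a
few lines, for any Koszul operad. The work then lies in the transfer theorem,
which is proved by sums over trees \cite[Section 10.3]{LV} or by the
perturbation lemma. In the latter case one has to show that the perturbed maps
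respect the coproduct. Berglund \cite{Be} does so with pseudo-derivations, and
Chuang and Lazarev \cite{CL}, who obtain an explicit splitting in the
associative case, with a bialgebra of operators.\medskip

In this note we use a projection whose compatibility with the coproduct is
automatic. Let $Q$ be the codifferential, $\bar P$ the cohomomorphism that
extends a projection $P$ onto cohomology, and $\hat h$ the \emph{coderivation}
that extends the corresponding homotopy $h$. We show that
$$G=\bar P\,\big(\bar P+[Q,\hat h]\big)^{-1}$$
is the projection onto the subcoalgebra $\im\bar P$ along the image of
$[Q,\hat h]$. Since $[Q,\hat h]$ is a coderivation that commutes with $Q$, the
map $G$ is a cohomomorphism and $Q$ descends along it. This is
Lemma~\ref{key}. Its proof takes a few lines and replaces the whole induction
(resp.\ the whole transfer theorem).\medskip

Three ingredients are borrowed. Lemma~\ref{cofree} is standard: it dualizes
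Loday's description of free dual Leibniz algebras \cite{Lo}, see also
\cite[Section 3]{AP}. The fact that the leading term of $[Q,\hat h]$ counts
the contractible letters is the classical argument of contractible pairs
\cite[Appendix 2.B]{BBH}, which Brandt \cite{Br} iterates to construct adapted
coordinates. The last step, which completes $G$ to an isomorphism by adding a
morphism to the contractible summand, follows \cite[Section 10.4]{LV}. Our
contribution is Lemma~\ref{key}, which we have not seen elsewhere. Everything
we use is proved below.\medskip

Section 2 collects the elementary properties of the tensor coalgebra. In
Section 3, we recall the definitions of \cite{AP} and state the theorem on
quasi-inverses. Section 4 contains the proof of the minimal model theorem and
of its consequences.

\section{The dual Leibniz coalgebra of words}

As in \cite{AP}, the ground field has characteristic $0$ and vector spaces are
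$\Z^n$-graded, with no finiteness or boundedness assumption. Exchanging
vectors or maps of degrees $a$ and $b$ produces the Koszul sign
$(-1)^{\langle a,b\rangle}$, where $\langle a,b\rangle=\sum_ia_ib_i$, and $a$
is \emph{odd} if $\langle a,a\rangle$ is odd. The degree of a map is called
its \emph{weight}. Identity maps are written $1$.\medskip

The space $T(W)=\bigoplus_{p\ge1}W^{\ot p}$ is spanned by the words
$w_1\cdots w_p$ in homogeneous letters. Its coproduct is
\begin{equation}\label{cop}
\Delta(w_1\cdots w_p)=
\sum_{\substack{I\sqcup J=\{1,\ldots,p-1\}\\ I\neq\emptyset}}
\varepsilon(I;J)\;w_I\ot w_Jw_p,
\end{equation}
where $w_I$ is the subword indexed by $I$ and $\varepsilon(I;J)$ is the Koszul
sign of the reordering. Let $\pr:T(W)\to W$ be the projection,
$\mu:T(W)\ot W\to T(W)$ the concatenation, and $\tau$ the signed flip of
$T(W)\ot T(W)$. The map $S=(1+\tau)\Delta$ sends a word to the signed sum of
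all its splittings into an ordered pair of nonempty subwords. We have
\begin{align}
1&=\pr+\,\mu(1\ot\pr)\Delta,\label{a}\\
\Delta\mu&=1+(1\ot\mu)(S\ot1)\qquad\text{on }T(W)\ot W,\label{b}\\
(1\ot\Delta)\Delta&=(S\ot1)\Delta.\label{c}
\end{align}
Indeed, (\ref{a}) picks out the term $J=\emptyset$ of (\ref{cop}), and
(\ref{b}) separates this term from the others. Both sides of (\ref{c}) give
the signed sum of the $w_I\ot w_J\ot w_Kw_p$ with
$I\sqcup J\sqcup K=\{1,\ldots,p-1\}$ and $I,J\neq\emptyset$.\medskip

A \emph{cohomomorphism} is a weight $0$ map $F:T(W)\to T(W')$ such that
$\Delta F=(F\ot F)\Delta$. A \emph{coderivation} is a homogeneous map
$Q:T(W)\to T(W)$ such that $\Delta Q=(Q\ot1+1\ot Q)\Delta$. If $Q$ and $R$ are
coderivations of opposite odd weights, then $QR+RQ$ is a coderivation, as the
mixed terms cancel by the sign rule. The \emph{corestriction} of a map $X$ is
$\pr X$, and $X_p$ denotes its restriction to $W^{\ot p}$.

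A weight $0$ map $a:W\to W'$ (resp.\ a homogeneous map $b:W\to W$) extends to
the cohomomorphism (resp.\ the coderivation)
$$\bar a=\sum_{p\ge1}a^{\ot p}\qquad
\Big(\text{resp. }\ \hat b=\sum_{i,j\ge0}1^{\ot i}\ot b\ot1^{\ot j}\Big),$$
since these extensions commute with signed permutations of the letters.

We write $X\equiv Y$ if $X-Y$ sends each word to a combination of strictly
shorter words. If $X\equiv Y$ and $Y$ is a length preserving bijection, then
$X$ is bijective, because $1-Y^{-1}X$ is locally nilpotent.

\begin{lem}\label{cofree}
\begin{enumerate}
\item Any weight $0$ map $f:T(W)\to W'$ is the corestriction of a unique
cohomomorphism $F$. Moreover $F\equiv\overline{F_1}$, so that $F$ is bijective
if $F_1$ is.
\item A coderivation $Q$ is determined by its corestriction, and
$Q\equiv\widehat{Q_1}$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{a}), a cohomomorphism with corestriction $f$ and a coderivation
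satisfy
\begin{align}
F&=f+\mu(F\ot f)\Delta,\label{recF}\\
Q&=\pr Q+\mu(Q\ot\pr+\,1\ot\pr Q)\Delta.\label{recQ}
\end{align}
These are recursions on the length, whence uniqueness. Only the term
$J=\emptyset$ of (\ref{cop}) contributes words of full length to them, whence
$F\equiv\overline{F_1}$ and $Q\equiv\widehat{Q_1}$.

For existence, define $F$ by (\ref{recF}), so that $\pr F=f$. Assume that
$\Delta F=(F\ot F)\Delta$, and hence $SF=(F\ot F)S$, on words of length less
than $p$. On words of length $p$, Equations (\ref{b}) and (\ref{c}) then give
\begin{align*}
\Delta F&=(F\ot f)\Delta+(1\ot\mu)(SF\ot f)\Delta\\
&=(F\ot f)\Delta+(1\ot\mu)(F\ot F\ot f)(1\ot\Delta)\Delta
=(F\ot F)\Delta.\qedhere
\end{align*}
\end{proof}

\section{Strongly homotopy Loday algebras and their morphisms}

Set $e_1=(1,0,\ldots,0)\in\Z^n$. The desuspension $W=\da V$ of a graded space
$V$ is given by $W^\alpha=V^{\alpha+e_1}$.

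\begin{defi}
A \emph{Loday infinity} $(\mathrm{Lod}_\infty)$ \emph{structure} on $V$ is a
coderivation $Q$ of $T(W)$, $W=\da V$, that has odd weight and satisfies
$Q^2=0$. We denote the resulting algebra by $(W,Q)$. A \emph{morphism}
$(W,Q)\to(W',Q')$ between algebras of the same weight is a cohomomorphism $F$
such that $FQ=Q'F$. It is an \emph{isomorphism} (resp.\ a
\emph{quasi-isomorphism}) if the chain map $F_1:(W,Q_1)\to(W',Q'_1)$ is
bijective (resp.\ is bijective in cohomology).
\end{defi}

The theorems of \cite{AP} are stated for the weight $e_1$; here the odd weight
is arbitrary. By Lemma~\ref{cofree}, an isomorphism is a bijective map, and
its inverse is then a morphism as well.

\begin{defi}
The algebra $(W,Q)$ is \emph{minimal} if $Q_1=0$, and \emph{contractible} if
$(W,Q_1)$ is acyclic and all $Q_p$, $p\ge2$, vanish. It is the \emph{direct
sum} of $(W',Q')$ and $(W'',Q'')$ if $W=W'\oplus W''$ and, for all $p\geq 1$,
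$$Q_p(w'_1+w''_1,\ldots,w'_p+w''_p)
=Q'_p(w'_1,\ldots,w'_p)+Q''_p(w''_1,\ldots,w''_p).$$
\end{defi}

In \cite{AP} these conditions are imposed on the structure maps
$\pi_p=\ua\,Q_p\,\da^{\ot p}$ on $V$, where $\ua=\da^{-1}$. This amounts to
the same, as $\pi_p$ and $Q_p$ differ by a sign that depends only on the
degrees of the arguments.

\begin{theo}\label{quasi}
For every quasi-isomorphism $\Phi:(W,Q)\to(W',Q')$ of $\mathrm{Lod}_\infty$
algebras, there is a quasi-isomorphism $\Psi:(W',Q')\to(W,Q)$ such that
$\Phi_1$ and $\Psi_1$ are mutually inverse in cohomology.
\end{theo}

This will follow from the result of the next section.

\section{The Laplacian and the minimal model theorem}

\begin{theo}\label{main}
Any $\mathrm{Lod}_\infty$ algebra $(W,Q)$ admits an isomorphism $F$, with
$F_1=1$, onto the direct sum of a minimal algebra and a contractible one.
\end{theo}

\begin{proof}
Put $d=Q_1$ and $B=\im d$. Choose graded subspaces $W_m$ and $U$ such that
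$\ker d=W_m\oplus B$ and $W=\ker d\oplus U$, and set $W_c=B\oplus U$. Let $P$
be the projection onto $W_m$ along $W_c$. Let $h$ be the inverse of $d:U\to B$
on $B$, and zero on $W_m\oplus U$. The weight of $h$ is opposite to that of
$Q$, and
\begin{equation}\label{lin}
dh+hd=1-P,\qquad h^2=0,\qquad Ph=hP=0,\qquad Pd=dP=0.
\end{equation}
The complex $(W_c,d)$ is acyclic, so $(W_c,\hat d)$ is a contractible algebra.

Consider on $T(W)$ the weight $0$ operators
$$N=Q\hat h+\hat hQ\qquad\text{and}\qquad A=\bar P+N.$$
The \emph{Laplacian} $N$ is a coderivation, and $QN=Q\hat hQ=NQ$. By
Lemma~\ref{cofree},
$$A\equiv\bar P+\hat d\hat h+\hat h\hat d=\bar P+\widehat{1-P}.$$
The right-hand side multiplies a word with $k$ letters in $W_c$ and all other
letters in $W_m$ by $\max(k,1)$. As the characteristic is $0$, it follows that
$A$ is invertible. Set
$$G=\bar PA^{-1}:T(W)\to T(W_m)\subset T(W).$$

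\begin{lem}\label{key}
The map $G$ is the projection onto $T(W_m)$ along $\im N$. It satisfies
\begin{equation}\label{G}
\Delta G=(G\ot G)\Delta\qquad\text{and}\qquad GQ=GQG.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{lin}) and the oddness of $h$, we have $\hat h^2=0$ and
$\bar P\hat h=\hat h\bar P=0$. Hence $A\hat h=\hat hQ\hat h=\hat hA$, so that
$$G\hat h=\bar P\hat hA^{-1}=0\qquad\text{and}\qquad
GN\bar P=G\hat hQ\bar P=0.$$
Multiplying the equation $G\bar P+GN=\bar P$ on the right by $\bar P$, we get
$G\bar P=\bar P$, and therefore $GN=0$. Since $1=G+NA^{-1}$, the subspaces
$T(W_m)$ and $\im N$ span $T(W)$. This proves the first claim.

Equations (\ref{G}) hold on the subcoalgebra $T(W_m)$, where $G$ is the
identity. On $\im N$ all four terms vanish, because $GN=0$,
\[(G\ot G)\Delta N=(GN\ot G+G\ot GN)\Delta=0,\qquad GQN=GNQ=0.\qedhere\]
\end{proof}

Let $Q^m$ be the restriction of $GQ$ to $T(W_m)$. By (\ref{G}), we have
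$\Delta GQ=(GQ\ot G+G\ot GQ)\Delta$ and $GQGQ=GQ^2=0$, so $Q^m$ is a
coderivation of square zero. It vanishes on $W_m$, as $dP=0$. Thus $(W_m,Q^m)$
is a minimal algebra, and $Q^mG=GQ$.

Now let $F:T(W)\to T(W)$ be the cohomomorphism with corestriction
\begin{equation}\label{f}
f=\pr G+dh\pr+\,h\pr Q.
\end{equation}
On $W$ we have $A=1$ and $G=P$. Hence $F_1=P+dh+hd=1$, and $F$ is bijective.
By (\ref{lin}),
$$Pf=\pr G\qquad\text{and}\qquad df=dh\pr Q.$$
The first equation says that the cohomomorphisms $\bar PF$ and $G$ have the
same corestriction, so $\bar PF=G$. Together with the second one and $Q^2=0$,
this gives
$$\pr FQ=fQ=\pr GQ+df=\big(\pr Q^m\bar P+d\pr\big)F.$$
Therefore the $\mathrm{Lod}_\infty$ structure $FQF^{-1}$ has corestriction
$\pr Q^m\bar P+d\pr$. This means exactly that $(W,FQF^{-1})$ is the direct sum
of $(W_m,Q^m)$ and $(W_c,\hat d)$, and $F$ is an isomorphism from $(W,Q)$ onto
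it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
Keep the preceding notation. On $T(W_m)$, the coderivations $FQF^{-1}$ and
$Q^m$ have the same corestriction, so they agree there by (\ref{recQ}). Hence
the restriction $E$ of $F^{-1}$ to $T(W_m)$ is a morphism
$(W_m,Q^m)\to(W,Q)$, while $G$ is a morphism in the opposite direction. The
maps $E_1$ and $G_1$ are the inclusion of $W_m$ and the projection $P$, which
are mutually inverse in cohomology. Let $E'$ and $G'$ be the corresponding
morphisms for $(W',Q')$. Then $G'\Phi E$ is a quasi-isomorphism between
minimal algebras, hence an isomorphism. Put $\Psi=E\,(G'\Phi E)^{-1}G'$. In
cohomology $E_1$, $\Phi_1$, and $G'_1$ are all invertible, so $\Psi_1$ induces
the inverse of the map induced by $\Phi_1$.
\end{proof}

We have also obtained the following

\begin{cor}
The projection $G$ is a quasi-isomorphism from $(W,Q)$ onto a minimal algebra,
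whose differential coalgebra is isomorphic to the cokernel of the Laplacian.
\end{cor}

\begin{rem}
Let $x$ be a word of length $2$ with $k$ letters in $W_c$ and the others in
$W_m$, and set $\ell=\max(k,1)$. Then
$A^{-1}x=\frac1\ell(x-Q_2\hat hx-hQ_2x)$, and (\ref{f}) reads
$$F_2x=hQ_2x-\tfrac1\ell\,PQ_2\hat hx.$$
After suspension, this is the bilinear map that is defined by cases in
\cite[Section 6]{AP}. The factors $\frac12$ found there are inverse
eigenvalues of the Laplacian.
\end{rem}

\begin{rem}
The proof of Theorem~\ref{main} uses the coproduct only through
Lemma~\ref{cofree} and the extensions $\bar a$, $\hat b$. It therefore applies
without change to $\mathrm{A}_\infty$ (resp.\ $\mathrm{L}_\infty$) algebras in
characteristic $0$, with the coassociative tensor (resp.\ symmetric) coalgebra
in place of $(T(W),\Delta)$. In the proof above, the assumption on the
characteristic serves only to invert $A$.
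\end{rem}

\end{document}
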